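\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Unique continuation and extraction of inclusions for the equation
$\nabla\cdot(\sigma-i\omega\epsilon)\nabla u=0$ with coefficients of bounded variation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the equation $\nabla\cdot(\sigma-i\omega\epsilon)\nabla u=0$ in the plane has the unique continuation property whenever the scalar conductivity $\sigma$ and permittivity $\epsilon$ have bounded variation. There is no restriction on the frequency, on the size of the jumps or on the geometry of the discontinuities. Solutions satisfy a three discs inequality whose constants depend on the medium only through its ellipticity and total variation, and the gradient of a nonconstant solution is nonzero almost everywhere. The order of differentiability is optimal: unique continuation fails for a continuous coefficient that lies in $W^{s,1}$ for all $s<1$. As an application, we extract an inclusion from local boundary measurements in an arbitrary known background of bounded variation, without a sign condition on its jump. The proof uses a Carleman weight that solves a nonlinear equation driven by the variation of the coefficient.
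\end{abstract}

\section{Introduction}

Suppose that a planar body $\Omega$ with conductivity $\sigma$ and permittivity $\epsilon$ is driven by a time-harmonic current of frequency $\omega$. In the quasi-static approximation its potential obeys
\begin{equation}\label{phys}
\nabla\cdot(\sigma-i\omega\epsilon)\nabla u=0\quad\text{in }\Omega.
\end{equation}
Ikehata \cite{I1} asked for formulae that locate an unknown inclusion in such a body from boundary measurements. He found them for a constant background, under a sign condition on the jump and, for one of the two signs, an upper bound on $\omega$. His probing fields are explicit harmonic functions.

The bodies examined in practice are not homogeneous outside the defect. They consist of many lossy materials that meet along irregular interfaces. To steer a probing field through such a medium one needs the Runge approximation property, whose dual form is the unique continuation property: a solution that vanishes on an open set vanishes identically. The uniqueness theorem of Isakov \cite{Is} and the probe method \cite{I2} both rest on it.

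When $\omega=0$, unique continuation in the plane requires no regularity, because real solutions are real parts of quasiregular maps \cite{BN,AM}. When $\omega>0$, equation \eqref{phys} is a real system coupled in its principal part, and this argument is lost. To our knowledge, the existing results for discontinuous complex coefficients all require regular pieces separated by regular interfaces. In this paper we show that finite total variation is enough.

\subsection{Description of the problem}

We identify $\R^2$ with $\C$ and write $z=x+iy$. The open disc with centre $z$ and radius $r$ is $B(z,r)$, and $B_r=B(0,r)$. Integrals written without a measure are area integrals, and the dot product is complex bilinear.

Let $\sigma$ and $\epsilon$ be bounded nonnegative scalar functions such that $\sigma+\omega\epsilon$ has a positive lower bound. Then $\gamma=(1+i)(\sigma-i\omega\epsilon)$ satisfies, for some $0<\lambda\le1$,
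\begin{equation}\tag{A}
\re\gamma\ge\lambda,\qquad |\gamma|\le\lambda^{-1}\qquad\text{a.e.}
\end{equation}
From now on $\gamma$ is any measurable complex function satisfying (A). A \emph{solution} is a function $u\in H^1_{\rm loc}$ with $\nabla\cdot\gamma\nabla u=0$ in the weak sense.

We write $\gamma\in BV$ if $\nabla\gamma$ is a finite measure, and denote its total variation measure by $|\nabla\gamma|$; see \cite{AFP}. This class contains every medium made of finitely many homogeneous phases of finite perimeter. It also contains media whose discontinuities are everywhere dense.

\medskip
\noindent{\bf Problem.} Let $\gamma\in BV$. Is a solution determined by its values on an open set? Can an inclusion in such a medium be located from the boundary?

\subsection{A reduction to a first order system on a cylinder}

Let $J(\xi_1,\xi_2)=(-\xi_2,\xi_1)$. For a pair $U=(u,v)$ of complex functions put
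\[
\LL U=\nabla v-\gamma J\nabla u .
\]
Then $\nabla\cdot\gamma\nabla u=\nabla\cdot J\LL U$. In a disc, $u$ is a solution if and only if $\LL(u,v)=0$ for some $v$. With $\partial=\frac12(\partial_x-i\partial_y)$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$ we have
\begin{equation}\label{cplx}
|\bar\partial v-i\gamma\bar\partial u|\le|\LL U|,\qquad
|\partial v+i\gamma\partial u|\le|\LL U|.
\end{equation}

The equation $\LL U=0$ and the Dirichlet integral are conformally invariant. Let $Z=\C/2\pi i\mathbb Z$. The map $z\mapsto e^{-z}$ takes the half $\{x>0\}$ of this cylinder onto the punctured unit disc. The total variation of $\gamma(e^{-z})$ in $\{0<x<T\}$ equals
\begin{equation}\label{var}
\int_{e^{-T}<|\zeta|<1}\frac{d|\nabla\gamma|(\zeta)}{|\zeta|}.
\end{equation}
Our basic inequality will be proved for $\LL$ on $Z$.

\subsection{Unique continuation}

The main result is the following three discs inequality.

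\begin{theorem}\label{T1}
Let $\gamma$ satisfy {\rm(A)} in $B_1$, let $|\nabla\gamma|(B_1)\le V$, and let $0<r<R<1$. There exist $C>0$ and $0<\alpha<1$, depending only on $\lambda,V,r,R$, such that every solution $u\in H^1(B_1)$ satisfies
\[
\|\nabla u\|_{L^2(B_R)}\le C\,\|\nabla u\|_{L^2(B_r)}^{\alpha}\,\|\nabla u\|_{L^2(B_1)}^{1-\alpha}.
\]
\end{theorem}

No smallness is required of $V$ or of $\operatorname{Im}\gamma$. For a multiphase medium the constants do not depend on the number of interfaces, their curvature or their separation. We also obtain unique continuation from points and from measurable sets.

\begin{theorem}\label{T2}
Let $\Omega$ be a connected open set, let $\gamma\in BV_{\rm loc}(\Omega)$ satisfy {\rm(A)}, and let $u$ be a nonconstant solution in $\Omega$.

{\rm(i)} Suppose that $z_0\in\Omega$ and that, for some $\delta>0$,
\begin{equation}\label{riesz}
\int_{B(z_0,\delta)}\frac{d|\nabla\gamma|(z)}{|z-z_0|}<\infty.
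\end{equation}
Then there are $c,n>0$ such that $\|\nabla u\|_{L^2(B(z_0,r))}\ge cr^n$ for all small $r$.

{\rm(ii)} We have $\nabla u\ne0$ almost everywhere. In particular, $u$ does not vanish on a set of positive measure.
\end{theorem}

The one derivative in these theorems cannot be replaced by any smaller number of derivatives.

\begin{theorem}\label{T3}
For every $\delta>0$ there is a continuous function $\gamma$ on $B_1$ with $|\gamma-1|<\delta$ and $\gamma\in W^{s,1}(B_1)$ for all $0<s<1$, for which some solution $u\not\equiv0$ vanishes in $B_1\cap\{x>0\}$.
\end{theorem}

\subsection{Extraction of an inclusion}

Let $\Omega$ be a bounded Lipschitz domain and let $\Gamma$ be a nonempty relatively open subset of $\partial\Omega$. The Dirichlet-to-Neumann map is defined by
\[
\langle\Lambda_\gamma f,g\rangle=\int_\Omega\gamma\nabla u\cdot\nabla\varphi,
\]
where $u\in H^1(\Omega)$ is the solution with trace $f$ and $\varphi\in H^1(\Omega)$ has trace $g$.

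Let $\gamma_0\in BV(\Omega)$ be a known background, and let $D$ be an unknown open set with Lipschitz boundary and $\overline D\subset\Omega$. Assume that $\gamma$ and $\gamma_0$ satisfy (A) and coincide outside $D$. Inside $D$ we impose only the following condition.

\medskip
\noindent{\bf Definition (Jump condition).} We say that $\gamma$ \emph{jumps from $\gamma_0$ on $\partial D$} if, for almost every $p\in\partial D$ with respect to arc length, there is a complex number $j(p)\ne0$ such that
\begin{equation}\label{jump}
\lim_{r\to0}\frac1{r^2}\int_{D\cap B(p,r)}|\gamma-\gamma_0-j(p)|=0.
\end{equation}

A \emph{probe} is a bounded connected open set $N\subset\R^2$ that meets $\partial\Omega$ and satisfies $\overline N\cap\partial\Omega\subset\Gamma$. Let $u_f$ be the solution for $\gamma_0$ with trace $f$, and define
\[
I(N)=\sup\Big\{|\langle(\Lambda_\gamma-\Lambda_{\gamma_0})f,f\rangle|\ :\
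f\in H^{1/2}(\partial\Omega),\ \operatorname{supp}f\subset\Gamma,\
\int_{\Omega\setminus N}|\nabla u_f|^2\le1\Big\}.
\]
This number is determined by $\gamma_0$ and by measurements on $\Gamma$ at one frequency.

\begin{theorem}\label{T4}
Assume that $\gamma$ jumps from $\gamma_0$ on $\partial D$. Then, for every probe $N$,
\[
I(N)<\infty\quad\Longleftrightarrow\quad N\cap D=\emptyset.
\]
Consequently, if $\Omega\setminus\overline D$ is connected, then
\[
\overline D=\Omega\setminus\bigcup\{N: I(N)<\infty\}.
\]
\end{theorem}

The jump may point in any direction of the complex plane, this direction may vary along $\partial D$, and $\omega$ is arbitrary. On the other hand, \cite{I1} allows anisotropic contrasts without boundary limits and also treats three dimensions, so Theorem \ref{T4} does not contain the results of that paper.

\subsection{Other related results}

Unique continuation for complex Lipschitz coefficients is studied in \cite{CNW}, and for complex coefficients that are Lipschitz on the two sides of a regular interface in \cite{FVW}. For scalar $\gamma\in H^1$ in the plane it follows from unique continuation for $\bar\partial$-systems with $L^2$ potentials; cf.\ \cite{CS}. For $\gamma\in BV$ the potential is only a measure. Liu \cite{L} recently proved strong unique continuation for real scalar coefficients of class $C^{0,1/2}$ in all dimensions.

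For the inverse problem, Astala and P\"aiv\"arinta \cite{AP} proved uniqueness for bounded real conductivities in the plane. Uniqueness for complex coefficients is proved in \cite{F,B,LTV} under hypotheses that exclude jumps. Pombo \cite{Po} has a partial result for a small jump across one contour, and complex inclusions are reconstructed by monotonicity in \cite{GJZ}. In higher dimensions uniqueness fails for bounded real conductivities \cite{O}, and even in $W^{1,p}$ with $p<2$ \cite{S}. The indicator $I(N)$ combines the probe method \cite{I2} with the no response test \cite{LP}. What is new in Theorem \ref{T4} is the class of backgrounds.

Our proof uses several familiar devices: the weighted $\bar\partial$-estimate \cite{H}, the exponential representation of \cite{BN}, and smoothing of the coefficient at the scale of the weight, as for instance in \cite{L}. Carleman weights adapted to the data appear in \cite{W,KT} and, for $BV$ coefficients in one space dimension, in \cite{LR}. The new ingredient is the nonlinear equation for the weight in Lemma \ref{L2}. The example in Theorem \ref{T3} is built by an exchange of modes, in the tradition of Pli\'s \cite{Pl} and Meshkov \cite{M}.

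We do not prove that $\Lambda_\gamma$ determines an arbitrary $\gamma\in BV$. Nor do we know whether Theorem \ref{T1} holds for anisotropic complex coefficients.

\section{A weighted integral inequality}

Theorems \ref{T1}, \ref{T2} and \ref{T4} will be deduced from the following estimate.

\begin{proposition}\label{P}
Let $\gamma$ satisfy {\rm(A)} on $Z$, let $|\nabla\gamma|(Z)\le V$, and let $t>0$. There exist $C,c>0$, depending only on $\lambda,V,t$, such that
\begin{equation}\label{main}
\|U\|_{L^2(\{t/2<x<t\})}\le Ce^{-c\tau}\,\|e^{\tau x}\LL U\|_{L^2(Z)}
\end{equation}
for all $\tau\ge1$ and all $U\in H^1(Z;\C^2)$ with compact support in $\{x>0\}$.
\end{proposition}

Mollification of $\gamma$ preserves the hypotheses, and for fixed $U$ and $\tau$ the right side of \eqref{main} passes to the limit by dominated convergence. We may therefore assume in this section that $\gamma$ is smooth and $\nabla\gamma$ is bounded. Functions on $Z$ are identified with periodic functions on $\C$, and discs are taken in $\C$.

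The idea is as follows. A Carleman estimate with weight $e^\rho$ can absorb the variation of $\gamma$ if, roughly, $\Delta\rho\ge C|\nabla\gamma||\nabla\rho|$ after averaging at the scale $1/|\nabla\rho|$. We cannot expect to control $\nabla\rho$ pointwise under this requirement. However, if equality holds and $a=2\partial\rho$, then $|\bar\partial\log a|$ is a multiple of the averaged $|\nabla\gamma|$. Its integral is then bounded independently of the size of $a$, and this suffices to prevent $\rho$ from degenerating.

\subsection{A local estimate}

The first lemma bounds the error made by freezing the coefficient. It is essential that the bound is linear in the variation.

\begin{lemma}\label{L1}
Let $u\in H^1(B_4)$ be a solution, let $\gamma_*$ be the mean of $\gamma$ over $B_4$, and let $W=|\nabla\gamma|(B_4)$. Then
\[
\int_{B_1}|\gamma-\gamma_*|^2|\nabla u|^2\le C\min(1,W)\int_{B_4}|u|^2,
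\]
where $C$ depends only on $\lambda$.
\end{lemma}

\begin{proof}
Let $\mu$ be the measure with density $|\nabla u|^2$. There are $\delta\in(0,1/4)$ and $\eta_0>0$, depending only on $\lambda$, such that for every disc $B(z,r)\subset B_4$,
\begin{equation}\label{decay}
|\nabla\gamma|(B(z,r))\le\eta_0r\quad\Longrightarrow\quad
\mu(B(z,\delta r))\le\delta\,\mu(B(z,r)).
\end{equation}
To see this, rescale to the unit disc and consider coefficients $\gamma_n$ whose variations tend to zero, with solutions $u_n$ of mean zero and unit Dirichlet integral. Along a subsequence, $\gamma_n$ tends in $L^1$ to a nonzero constant, and $u_n$ tends weakly in $H^1$ and strongly in $L^2$ to a harmonic function $h$. Caccioppoli's inequality gives
\[
\limsup_n\int_{B_\delta}|\nabla u_n|^2\le C\delta^{-2}\int_{B_{2\delta}}|h-h(0)|^2\le C'\delta^2.
\]
If $C'\delta<1$, this proves \eqref{decay} by contradiction.

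By Caccioppoli's inequality, it suffices to bound the integral in the lemma by $CW$ when $\mu(B_3)\le1$ and $W\le\eta_0/5$. For $z\in B_1$ let $r_z$ be the supremum of the radii $r\le1$ such that $|\nabla\gamma|(B(z,r))>\eta_0r$, with $r_z=0$ if there is none. Then $r_z\le1/5$ and $|\nabla\gamma|(B(z,r_z))\ge\eta_0r_z$. Iterating \eqref{decay} from radius one, we obtain
\begin{equation}\label{growth}
\mu(B(z,r))\le r/\delta\qquad(r_z\le r\le1).
\end{equation}

Let $G=\{z\in B_1:r_z=0\}$. By the Vitali covering lemma, $B_1\setminus G$ is covered by discs $B(z_i,5r_{z_i})$ for which the discs $B(z_i,r_{z_i})$ are disjoint. Hence
\[
\mu(B_1\setminus G)\le C\sum_ir_{z_i}\le CW.
\]
On the other hand, \eqref{growth} shows that $\mu(G\cap B(z,r))\le Cr$ for every disc. For a measure with this growth, the Meyers--Ziemer inequality \cite{MZ} gives $\int_G|\varphi|\,d\mu\le C\int|\nabla\varphi|$ for all $\varphi\in C_c^\infty(\R^2)$. Apply it to the product of $\gamma-\gamma_*$ with a fixed cutoff that is supported in $B_4$ and equals one on $B_1$. Poincar\'e's inequality then gives $\int_G|\gamma-\gamma_*|\,d\mu\le CW$. Since $|\gamma-\gamma_*|\le2/\lambda$, the lemma follows.
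\end{proof}

\subsection{Construction of the weight}

In the next lemma $\ell$ is the local length scale of the weight, and $\beta$ controls the normalized variation of $\gamma$ at that scale.

\begin{lemma}\label{L2}
Let $K,M,\tau\ge1$ and $T>t$. There are a real function $\rho\in W^{2,4}_{\rm loc}(Z)$ and positive locally Lipschitz functions $\ell,\beta$ on $Z$ such that
\begin{gather}
|\nabla\ell|\le1,\qquad |\nabla\rho|\le\ell^{-1}\le CK|\nabla\rho|,\label{wa}\\
|\nabla\log\beta|\le C\ell^{-1},\qquad
|\nabla\gamma|\big(B(z,\ell(z)/2)\big)\le C\ell(z)\beta(z),\label{wb}\\
\Delta\rho=K\min(1,M\beta)\,|\nabla\rho|^2\quad\text{in }\{0<x<T\},\label{wc}\\
\rho\le\tau x\ \text{ in }\{x>0\},\qquad
\rho\ge c\tau\ \text{ and }\ \Delta\rho\ge c\ \text{ in }\{t/2<x<t\}.\label{wd}
\end{gather}
Here $C$ is an absolute constant, and $c>0$ depends only on $K,M,V,t$.
\end{lemma}

\begin{proof}
Let $m=|\nabla\gamma|+\mathbf 1_{\{0<x<t\}}$. This is a bounded function with $\int_Zm\le V+2\pi t$.

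\smallskip
\emph{Step 1. The functions $\ell$ and $\beta$.}
Given a bounded continuous function $S:Z\to\C$, put $a=\tau e^S$ and
\begin{gather*}
\ell(z)=\inf_{\zeta\in\C}\big(|a(\zeta)|^{-1}+|z-\zeta|\big),\qquad
k(z,\zeta)=\frac{\ell(z)\ell(\zeta)}{\ell(z)\ell(\zeta)+|z-\zeta|^2},\\
\beta(z)=\frac1{\ell(z)}\int_{\C}k(z,\zeta)^3m(\zeta)\,dA(\zeta).
\end{gather*}
The function $\ell$ is positive and $1$-Lipschitz, and $|a|\le1/\ell$. Write $d=|z-\zeta|$. From $|\ell(z)-\ell(\zeta)|\le d$ we get $\ell(z)\ell(\zeta)+d^2\ge\ell(z)d$, and hence $|\nabla_z\log k|\le4/\ell(z)$. Also $k\ge2/3$ when $d\le\ell(z)/2$. Therefore
\begin{equation}\label{betalow}
|\nabla\log\beta|\le C/\ell,\qquad \int_{B(z,\ell(z)/2)}m\le C\ell(z)\beta(z),
\end{equation}
which gives \eqref{wb}. The Lipschitz property of $\ell$ and the symmetry of $k$ also give
\[
k\le\frac{2\ell(z)}{\ell(z)+d},\qquad
k\le\frac{2\ell(\zeta)}{\ell(\zeta)+d},\qquad
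\frac{k}{\ell(z)}\le\frac4{\ell(\zeta)+d}.
\]
It follows that the integral of $k^3/\ell(z)^2$ over $\C$, in either variable, is bounded by an absolute constant. By Fubini's theorem and periodicity,
\begin{equation}\label{betaint}
\|\beta/\ell\|_{L^\infty}\le C\|m\|_{L^\infty},\qquad \int_Z\beta/\ell\le C\int_Zm.
\end{equation}

\smallskip
\emph{Step 2. A fixed point.}
Define
\[
\theta=K\min(1,M\beta)\,\mathbf 1_{\{0<x<T\}},\qquad b=\tfrac12\theta\,\bar a.
\]
Since $|b|\le KM\beta/\ell$, we see from \eqref{betaint} that $\|b\|_{L^\infty}$ has a bound independent of $S$, and that
\begin{equation}\label{bL1}
\|b\|_{L^1(Z)}\le CKM(V+2\pi t).
\end{equation}
The Cauchy transform on the cylinder,
\[
\mathcal Cb(z)=\frac1{2\pi}\int_Z\coth\frac{z-\zeta}2\;b(\zeta)\,dA(\zeta),
\]
belongs to $W^{1,4}_{\rm loc}$ and satisfies $\bar\partial\mathcal Cb=b$. Consider the map that sends $S$ to the function $\mathcal Cb(z)+\overline{\mathcal Cb(-\bar z)}$. It is continuous in the supremum norm. Its values are uniformly bounded and equicontinuous, and they approach their limits at $x=\pm\infty$ at a uniform exponential rate. Its range is thus relatively compact, and Schauder's theorem gives a fixed point:
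\begin{equation}\label{fixed}
S(z)=\mathcal Cb(z)+\overline{\mathcal Cb(-\bar z)}.
\end{equation}

For this $S$ we have $a(-\bar z)=\overline{a(z)}$, and $a>0$ on $\{x=0\}$. In $\{x>0\}$ the last term of \eqref{fixed} is holomorphic, so
\begin{equation}\label{dbara}
\bar\partial a=ab=\tfrac12\theta|a|^2\qquad(x>0).
\end{equation}
By symmetry, $\bar\partial a$ is real in all of $\C$. Hence the form $\re(a\,dz)$ is closed. Its primitive $\rho$ with $\rho(0)=0$ vanishes on $\{x=0\}$, and is therefore periodic. We have $2\partial\rho=a$ and $|\nabla\rho|=|a|$. By \eqref{dbara}, $\Delta\rho=\theta|\nabla\rho|^2$ in $\{x>0\}$, which proves \eqref{wc}.

\smallskip
\emph{Step 3. Proof of \eqref{wa}.}
The function $w=1/a$ is bounded and has no zeros. By \eqref{dbara} and symmetry, $|\bar\partial w|\le K$ in $\C$. Fix $\zeta\in\C$ and $r>0$. We claim that there is $A\in\C$ such that
\begin{equation}\label{affine}
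|w(\zeta+h)-w(\zeta)-Ah|\le CKr\qquad(|h|\le r).
\end{equation}
Apply the Cauchy--Pompeiu formula in $B(\zeta,R)$. The boundary integral differs from its Taylor polynomial of degree one by $O(\|w\|_{L^\infty}r^2/R^2)$, which is at most $r$ when $R$ is large. For the area integral, use the bound on $\bar\partial w$ together with
\[
\int_\C\Big|\frac1{h-\xi}+\frac1\xi+\frac h{\xi^2}\mathbf 1_{\{|\xi|>2r\}}\Big|\,dA(\xi)\le Cr\qquad(|h|\le r).
\]
This proves \eqref{affine}.

If $|A|r>|w(\zeta)|+CKr$, then $w$ would have winding number one on $\partial B(\zeta,r)$, and hence a zero. So the opposite inequality holds, and \eqref{affine} yields
\[
|w(z)|\le2|w(\zeta)|+2CK|z-\zeta|\qquad(z,\zeta\in\C).
\]
Taking the infimum over $\zeta$ gives $|w|\le C'K\ell$. This completes the proof of \eqref{wa}.

\smallskip
\emph{Step 4. The upper bound for $\rho$.}
As $x\to\pm\infty$, $\mathcal Cb$ tends to $\pm\frac1{2\pi}\int_Zb$. By \eqref{fixed}, $S$ has a purely imaginary limit as $x\to+\infty$. Thus $a$ tends exponentially fast to a constant $a_\infty$ with $|a_\infty|=\tau$. This constant is real because $\rho$ is periodic in $y$. It is positive because the mean of $\rho$ in $y$ is a convex function of $x\ge0$ with positive slope at $x=0$. Hence $a_\infty=\tau$.

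It follows that $\rho-\tau x$ is bounded and subharmonic in $\{x>0\}$, and vanishes on $\{x=0\}$. By the maximum principle, $\rho\le\tau x$ there.

\smallskip
\emph{Step 5. The lower bounds.}
Let $t/2<\re z_0<t$. Follow an integral curve of the continuous field $-\nabla\rho/|\nabla\rho|$ in $\C$, starting at $z_0$. Since $\inf|a|>0$ and $\rho$ is bounded below in $\{x\ge0\}$, the curve reaches $\{x=0\}$ in finite time. It is a simple arc, and $\rho(z_0)$ is the integral of $|a|$ along it. Let $E$ be an initial subarc of diameter $d_0=\min(1,t/2)$.

A continuum has analytic capacity at least one quarter of its diameter. By Tolsa's theorem \cite{T}, analytic capacity is comparable to the capacity defined by positive measures. Hence there is a positive measure $\mu$ on $E$ such that
\begin{equation}\label{tolsa}
\mu(E)\ge d_0/C,\qquad \Big|\int\frac{d\mu(z)}{z-\zeta}\Big|\le1\quad\text{for a.e. }\zeta\in\C.
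\end{equation}
Integrating this Cauchy transform over circles gives $\mu(B(z,r))\le r$ for all discs. So $\mu(E)\le1$, and $\mu$ is at most an absolute constant times arc length on $E$.

The function $\coth(\xi/2)-2/\xi$ is bounded for $|\operatorname{Im}\xi|\le\pi+1$. By periodicity and \eqref{tolsa}, it follows that $|\int\coth\frac{z-\zeta}2\,d\mu(z)|\le C$ for almost every $\zeta$. Applying Fubini's theorem to both terms of \eqref{fixed}, we find
\[
\Big|\int S\,d\mu\Big|\le C\|b\|_{L^1(Z)}.
\]
Jensen's inequality and \eqref{bL1} now give
\begin{equation}\label{jensen}
\frac1{\mu(E)}\int|a|\,d\mu\ge\tau\exp\Big(-\frac{C\|b\|_{L^1(Z)}}{\mu(E)}\Big)\ge c\tau.
\end{equation}
Here and below $c>0$ depends only on $K,M,V,t$. Consequently $\rho(z_0)\ge\int_E|a|\,|dz|\ge c\tau$.

Finally, \eqref{jensen} shows that $|a|\ge c$ at some point of $E$, so $\ell(z_0)\le1+1/c$. Since $m\ge1$ in $\{0<x<t\}$, we get $\beta(z_0)\ge c\,\ell(z_0)$ from \eqref{betalow}. By \eqref{wa} and \eqref{wc}, $\Delta\rho\ge c\min(1,\ell)\ell^{-2}\ge c$ in $\{t/2<x<t\}$.
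\end{proof}

\subsection{Proof of Proposition \ref{P}}

Choose $T>t$ so that $U=(u,v)$ is supported in $\{0<x<T\}$. Take $\rho,\ell,\beta$ from Lemma \ref{L2}. We shall fix first $K$ and then $M$, both in terms of $\lambda$ alone. Put
\[
Q=\int_Ze^{2\rho}|\LL U|^2,\qquad
d\nu=e^{2\rho}|\nabla\rho|^2|U|^2\,dA,\qquad
\Theta=\int_Z\min(1,M\beta)\,d\nu.
\]
Our aim is to prove that $\Theta\le CQ$. Norms without a subscript are those of $L^2(Z)$.

\smallskip
\emph{Step 1. An estimate that uses only ellipticity.}
If $G=(G_1,G_2)\in H^1(Z;\C^2)$ has compact support, then $\int_ZJ\nabla\overline{G_1}\cdot\nabla G_2=0$. Hence
\[
\int_Z\gamma|\nabla G_1|^2=-\int_ZJ\nabla\overline{G_1}\cdot\LL G,
\]
and (A) gives $\|\nabla G\|\le C(\lambda)\|\LL G\|$. For $M>1$, apply this to
\[
G=\chi e^\rho U,\qquad \chi=\min\Big(1,\frac{2\log_+(M\beta)}{\log M}\Big).
\]
With a constant $C_0\ge1$ depending only on $\lambda$, we obtain
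\[
\|\nabla G\|\le C_0\big(Q^{1/2}+\||\nabla\rho|G\|+\||\nabla\chi|e^\rho U\|\big).
\]
Wherever $G\ne0$ we have $M\beta\ge1$, and so $\Delta\rho=K|\nabla\rho|^2$. Integration by parts gives
\[
K\||\nabla\rho|G\|^2=\int_Z\Delta\rho\,|G|^2\le2\||\nabla\rho|G\|\,\|\nabla G\|.
\]
We fix $K=4C_0$. The last two inequalities then imply
\[
\||\nabla\rho|G\|\le Q^{1/2}+\||\nabla\chi|e^\rho U\|.
\]

From now on $C$ depends only on $\lambda$; in particular, it is independent of $M$. We have $\chi=1$ where $\beta\ge M^{-1/2}$, and $\nabla\chi=0$ where $M\beta<1$. By \eqref{wa} and \eqref{wb}, $|\nabla\chi|\le C|\nabla\rho|/\log M$. Therefore
\begin{equation}\label{rough}
\nu(\{\beta\ge M^{-1/2}\})\le2Q+\frac{C\,\Theta}{(\log M)^2}.
\end{equation}

\smallskip
\emph{Step 2. Smoothing the coefficient.}
Let $B^z=B(z,\ell(z)/8)$ and $4B^z=B(z,\ell(z)/2)$, and put $\beta_1=\min(1,\beta)$. By \eqref{wa} and \eqref{wb}, each of $\ell$, $\beta_1$ and $e^\rho$ varies at most by an absolute factor on $4B^z$. Fix a nonnegative $\varphi\in C_c^\infty(B_1)$ with integral one, and set
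\[
\tilde\gamma(z)=\int\gamma\big(z+\tfrac18\ell(z)\xi\big)\varphi(\xi)\,dA(\xi).
\]
This function satisfies (A). We may differentiate either $\gamma$ or, after a change of variable, the kernel. Together with \eqref{wb}, this gives
\begin{equation}\label{gradsmooth}
|\nabla\tilde\gamma|\le C\beta_1/\ell.
\end{equation}
By Poincar\'e's inequality, on $B^z$ the function $\tilde\gamma$ differs from the mean of $\gamma$ over $4B^z$ by at most $C\beta_1(z)$.

In $4B^z$ write $u=u_0+u_1$, where $u_1\in H^1_0(4B^z)$ solves $\nabla\cdot\gamma\nabla u_1=\nabla\cdot J\LL U$. Then $u_0$ is a solution, and
\[
\|\nabla u_1\|_{L^2(4B^z)}+\ell(z)^{-1}\|u_1\|_{L^2(4B^z)}\le C\|\LL U\|_{L^2(4B^z)}.
\]
Applying the rescaled Lemma \ref{L1} and Caccioppoli's inequality to $u_0$, we obtain
\[
\int_{B^z}|\gamma-\tilde\gamma|^2|\nabla u|^2
\le C\frac{\beta_1(z)}{\ell(z)^2}\int_{4B^z}|u|^2+C\int_{4B^z}|\LL U|^2.
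\]
Multiply by $e^{2\rho(z)}\ell(z)^{-2}$ and integrate over $z\in Z$. Since $\ell$ is $1$-Lipschitz, Fubini's theorem gives
\begin{equation}\label{error}
\int_Ze^{2\rho}|\gamma-\tilde\gamma|^2|\nabla u|^2
\le C\int_Z\frac{\beta_1}{\ell^2}e^{2\rho}|u|^2+CQ.
\end{equation}

\smallskip
\emph{Step 3. The $\bar\partial$-estimate.}
For compactly supported $f\in H^1(Z)$,
\begin{equation}\label{horm}
\frac12\int_Z\Delta\rho\;e^{2\rho}|f|^2\le\int_Ze^{2\rho}|\bar\partial f|^2.
\end{equation}
Indeed, the operator $P=e^\rho\bar\partial e^{-\rho}$ satisfies $P^*P-PP^*=\frac12\Delta\rho$ when $\rho$ is smooth, and the general case follows by approximation.

Let $f=\tilde\gamma u+iv$ and $g=\tilde\gamma u-iv$. Then $|U|^2\le C(|f|^2+|g|^2)$, and \eqref{cplx} gives
\[
|\bar\partial f|+|\partial g|\le
C\big(|\LL U|+|\nabla\tilde\gamma||u|+|\gamma-\tilde\gamma||\nabla u|\big).
\]
Apply \eqref{horm} to $f$ and $\bar g$. Using \eqref{wc} on the left, and \eqref{gradsmooth}, \eqref{error} and \eqref{wa} on the right, we arrive at
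\[
\Theta\le CQ+C\int_Z\beta_1\,d\nu.
\]
Where $\beta<M^{-1/2}$ we have $\beta_1\le M^{-1/2}\min(1,M\beta)$. On the remaining set we use \eqref{rough}. This yields
\[
\Theta\le CQ+C\big(M^{-1/2}+(\log M)^{-2}\big)\Theta.
\]
Fix $M$ so large that the last term is at most $\Theta/2$. Then
\[
\int_Z\Delta\rho\;e^{2\rho}|U|^2=K\Theta\le C\int_Ze^{2\rho}|\LL U|^2.
\]
Now \eqref{wd}, whose constant does not depend on $T$ or $\tau$, gives \eqref{main}. \qed

\section{Proof of theorems}

\noindent\emph{Proof of Theorems \ref{T1} and \ref{T2}.}
Let $u\in H^1(B_1)$ be a solution, choose $v$ with $\LL(u,v)=0$, and pull $U=(u,v)$ and $\gamma$ back to $Z$ by $z\mapsto e^{-z}$. For $t\ge0$ put
\[
\EE(t)=\int_{\{x>t\}}|\nabla u|^2.
\]
This is the Dirichlet integral of the original solution over the disc of radius $e^{-t}$.

Caccioppoli's inequality in the disc, with a cutoff equal to one near the centre, and Poincar\'e's inequality on a band give
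\begin{equation}\label{cacc}
\EE(t)\le\frac C{t^2}\int_{\{t/2<x<t\}}|u|^2\quad(t>0),\qquad
\EE(t+1)\le C\big(\EE(t)-\EE(t+1)\big)\quad(t\ge0).
\end{equation}
By the second inequality, $\EE(t+1)\le\frac C{C+1}\EE(t)$. Since $|\nabla v|\le|\nabla u|/\lambda$, the mean of $U$ in $y$ has a limit as $x\to\infty$. After subtracting this limit from $U$, we have
\begin{equation}\label{band}
\int_{\{t<x<t+1\}}|U|^2\le C\EE(t)\qquad(t\ge0).
\end{equation}
The constants in \eqref{cacc} and \eqref{band} depend only on $\lambda$.

Let $0<t<X$, and redefine $\gamma$ to be $1$ outside $\{0<x<X+1\}$. Its variation on $Z$ is then at most the integral \eqref{var} with $T=X+1$, plus $8\pi/\lambda$. Let $V'$ be an upper bound for this sum, and let $c$ be the corresponding constant in Proposition \ref{P}. We may assume that $c\le\min(1,t)$. Apply \eqref{main} to $\chi(x)U$, where $\chi\in C_c^\infty(0,X+1)$ equals one on $[c/2,X]$ and $|\chi'|\le C/c$. With \eqref{cacc} and \eqref{band}, this gives
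\begin{equation}\label{two}
\EE(t)^{1/2}\le C\big(e^{-c\tau/2}\EE(0)^{1/2}+e^{(X+1)\tau}\EE(X)^{1/2}\big)\qquad(\tau\ge1),
\end{equation}
where $C$ and $c$ depend only on $\lambda,V',t$.

For Theorem \ref{T1}, take $t=\log(1/R)$, $X=\log(1/r)$ and $V'=eV/r+8\pi/\lambda$. If $\EE(X)=0$, let $\tau\to\infty$. Otherwise choose
\[
\tau=1+\frac{\log(\EE(0)/\EE(X))}{c+2X+2}.
\]
The theorem follows with $\alpha=c/(c+2X+2)$.

Now let $u$ be as in Theorem \ref{T2}. By Theorem \ref{T1} and the connectedness of $\Omega$, $\nabla u$ does not vanish identically on any disc. Suppose that \eqref{riesz} holds, and rescale a small disc about $z_0$ to $B_1$. By \eqref{var}, we can choose $V'$ independently of $X$. Take $t=1$ in \eqref{two}. Since $\EE(1)>0$, we can fix $\tau$ so large that the first term on the right is at most $\frac12\EE(1)^{1/2}$. Then $\EE(X)^{1/2}\ge c'e^{-\tau X}$ for all $X>1$, with $c'>0$. This proves (i).

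By Fubini's theorem, \eqref{riesz} holds for almost every $z_0$. If the set $\{\nabla u=0\}$ had positive measure, it would have a density point $z_0$ satisfying \eqref{riesz}. The Caccioppoli, Sobolev--Poincar\'e and Cauchy--Schwarz inequalities would give, as $r\to0$,
\[
\|\nabla u\|_{L^2(B(z_0,r))}\le\frac Cr\|\nabla u\|_{L^1(B(z_0,2r))}
\le o(1)\,\|\nabla u\|_{L^2(B(z_0,2r))}.
\]
By iteration, the left side would decay faster than every power of $r$, contrary to (i). Finally, $\nabla u=0$ almost everywhere on the zero set of $u$. This proves (ii). \qed

\bigskip
\noindent\emph{Proof of Theorem \ref{T3}.}
Let $k_j=\exp(j^{1/3})$ for $j\ge j_0$, where $j_0$ is large. Fix $j$ for the moment and write
\[
k=k_j,\qquad k'=k_{j+1},\qquad d=k'-k,\qquad \kappa=k+k',\qquad \eta=d/k\sim\tfrac13j^{-2/3}.
\]
On the strip $0\le x\le6/d$ we shall pass from the harmonic function $f=e^{-kz}$ to the harmonic function $g=e^{7-k'\bar z}$. Note that $g/f=e^{7-dx}e^{i\kappa y}$.

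\smallskip
\emph{Step 1. Potentials with one frequency.}
Let $\chi(x)$ be smooth and supported in a compact interval $I$, with $|\chi|\le C\eta k^2$. Let $h\in\{0,k,k'\}$. The series $e^{-hz}\sum_{n\ge0}P_n(x)e^{in\kappa y}$, with $P_0=1$, solves
\begin{equation}\label{schr}
\Delta\psi=\chi(x)e^{i\kappa y}\psi
\end{equation}
provided that
\begin{equation}\label{rec}
(\partial_x-n\kappa)(\partial_x+n\kappa-2h)P_n=\chi P_{n-1}\qquad(n\ge1).
\end{equation}
If $n\ge2$, or if $n=1$ and $h=0$, then $n\kappa-2h\ge k$. In these cases the operator in \eqref{rec} has a fundamental solution $F$ with $k|F|+|F'|\le Ce^{-k|x|}$, and we define $P_n=F*(\chi P_{n-1})$. Then
\[
|P_n|+k^{-1}|P_n'|\le C\eta\,e^{-k\dist(x,I)}\sup_I|P_{n-1}|.
\]
When $h\ne0$, we shall prescribe a solution $P_1$ of \eqref{rec} that is bounded on $I$ by an absolute constant. Let $R$ be the sum of the terms $P_ne^{in\kappa y}$ defined by convolution. For small $\eta$ this sum converges, and
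\begin{equation}\label{tail}
|R|+k^{-1}|\nabla R|\le C\eta\,e^{-k\dist(x,I)}.
\end{equation}

\smallskip
\emph{Step 2. One exchange of modes.}
Fix a smooth function $\vartheta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. On $0\le x\le3/d$ take
\[
h=k,\qquad P_1=\vartheta(dx)e^{7-dx},\qquad \chi=(\partial_x-\kappa)(\partial_x+d)P_1.
\]
Then $\chi$ is supported in $I=[1/d,2/d]$ and $|\chi|\le Ckd=C\eta k^2$. Step 1 gives a solution $\psi=f(1+P_1e^{i\kappa y}+R)$ of \eqref{schr}. With the same $\chi$ and $h=0$, it gives a second solution $\phi=1+R_0$. Modify both by multiplying $R$ and $R_0$ by $\vartheta_1(dx)$, where $\vartheta_1\in C_c^\infty(0,3)$ equals one on $[1/2,5/2]$.

On $3/d\le x\le6/d$ repeat the construction with $y$ replaced by $-y$, the cutoff $\vartheta_1(dx-3)$, and
\[
h=k',\qquad P_1=(1-\vartheta(dx-3))e^{dx-7},\qquad \chi=(\partial_x-\kappa)(\partial_x-d)P_1.
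\]
Here $\psi=g(1+P_1e^{-i\kappa y}+R)$ before the cutoff is applied.

The two halves fit together. Near $x=0$, $3/d$ and $6/d$ we have $\phi=1$, while $\psi$ equals $f$, $f+g$ and $g$, respectively. The functions $\phi$ and $\psi$ solve the same Schr\"odinger equation except where the cutoffs vary. At such points $\dist(x,I)\ge1/(2d)$ and $|1+P_1e^{\pm i\kappa y}|\ge1/2$. It follows from \eqref{tail} that $u_0=\psi/\phi$ satisfies
\begin{equation}\label{almost}
\nabla\cdot\phi^2\nabla u_0=\phi\Delta\psi-\psi\Delta\phi=qu_0,\qquad
|q|\le Ck^2e^{-1/(2\eta)}.
\end{equation}
The bound for $q$ tends to zero as $j\to\infty$. Moreover $|\phi-1|\le C\eta$ and $|\nabla\phi|\le Cd$.

\smallskip
\emph{Step 3. Concatenation.}
The widths $6/(k_{j+1}-k_j)$ are summable. Place the strips consecutively from left to right, so that they accumulate at $x=0$. Reverse the sign of $y$ on every second strip, and multiply $\psi$ on each strip by the constant that makes the pieces match. To the left of the first strip, continue the harmonic function $\psi$ and put $\phi=1$, $q=0$. For $x\ge0$ put $\phi=1$ and $u_0=q=0$.

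Across each strip the size of $\psi$ is multiplied by at most $e^{7-6/\eta}$. Hence on the $j$th strip $u_0$ and $\nabla u_0$ tend to zero faster than every power of $1/k_j$. Thus $u_0\in C^1$, and $\nabla\cdot\phi^2\nabla u_0=qu_0$ holds weakly across $x=0$.

The function $\phi$ is continuous. The part of $\phi-1$ on the $j$th strip has norm $O(1/k_j)$ in $L^1(B_1)$ and $O(1)$ in $W^{1,1}(B_1)$. By interpolation its norm in $W^{s,1}(B_1)$ is $O(k_j^{s-1})$, which is summable. So $\phi\in W^{s,1}(B_1)$ for all $s<1$.

It remains to remove $q$. As $j_0\to\infty$, both $\phi^2-1$ and $q$ tend to zero uniformly. Since $\Delta:W^{1,4}_0(B_1)\to W^{-1,4}(B_1)$ is an isomorphism, a Neumann series gives a solution $w$ of $\nabla\cdot\phi^2\nabla w=qw$ with $w-1$ arbitrarily small in $W^{1,4}(B_1)\subset C(\overline{B_1})$. Put $\gamma=\phi^2w^2$ and $u=u_0/w$. Then
\[
\gamma\nabla u=\phi^2(w\nabla u_0-u_0\nabla w)
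\]
is divergence free. Since $W^{s,1}\cap L^\infty$ is an algebra, $\gamma$ and $u$ have the required properties when $j_0$ is large. \qed

\bigskip
\noindent\emph{Proof of Theorem \ref{T4}.}
For $u\in H^1(\Omega)$, let $w\in H^1_0(\Omega)$ solve $\nabla\cdot\gamma\nabla w=-\nabla\cdot(\gamma-\gamma_0)\nabla u$, and put
\[
\mathcal B(u)=\int_D(\gamma-\gamma_0)\nabla(u+w)\cdot\nabla u.
\]
This is a bounded quadratic form in $\nabla u|_D\in L^2(D)$. The symmetry of the Dirichlet-to-Neumann maps gives
\[
\langle(\Lambda_\gamma-\Lambda_{\gamma_0})f,f\rangle=\mathcal B(u_f).
\]
Hence $I(N)<\infty$ if $N\cap D=\emptyset$. For the converse, suppose that $N$ meets $D$ and that $I(N)<\infty$.

\smallskip
\emph{Step 1. Runge approximation.}
Let $Y=\Omega\cup N$, and extend $\gamma_0$ by $1$ outside $\Omega$. The extension is of bounded variation. Choose a disc $B\subset N\setminus\overline\Omega$, and let $N'$ be the component of $N\setminus\overline D$ that contains $B$. For a vector field $H\in L^2(Y)$, let $u^H\in H^1_0(Y)$ solve $\nabla\cdot\gamma_0\nabla u^H=\nabla\cdot H$.

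If $H$ is supported in $B$, then $u^H|_\Omega=u_f$ for some $f$ supported in $\Gamma$. By homogeneity,
\begin{equation}\label{test}
|\mathcal B(u^H)|\le I(N)\int_{\Omega\setminus N}|\nabla u^H|^2.
\end{equation}
We claim that \eqref{test} holds for all $H$ supported in $N'$. Let $F\in L^2(Y)$ be a vector field that vanishes in $N'$, and suppose that $\int F\cdot\nabla u^H=0$ for all $H$ supported in $B$. The identity
\[
\int_YF\cdot\nabla u^H=\int_YH\cdot\nabla u^F
\]
shows that $\nabla u^F=0$ in $B$. Since $u^F$ is a solution for $\gamma_0$ in $N'$, Theorem \ref{T2} gives $\nabla u^F=0$ in $N'$. Thus $\int F\cdot\nabla u^H=0$ for all $H$ supported in $N'$. By the Hahn--Banach theorem, each such $\nabla u^H$ is a limit in $L^2(Y\setminus N')$ of gradients generated by fields supported in $B$. Both $D$ and $\Omega\setminus N$ lie in $Y\setminus N'$, so the claim follows.

\smallskip
\emph{Step 2. Blow-up at the interface.}
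Since $N$ is connected and meets $D$, the boundary of $N'$ contains a point of $N\cap\partial D$. As $\partial D$ is Lipschitz, $N'$ contains the exterior side of an arc of $\partial D$ through that point. At almost every point $p$ of this arc, $\partial D$ has a tangent, \eqref{jump} holds with $j=j(p)\ne0$, and $\gamma_0$ has approximate limits $c_+$ from outside $D$ and $c_-$ from inside. The last assertion is the trace theorem for $BV$ functions \cite{AFP}. Fix such a point, and choose coordinates so that $p=0$ and the outer normal is $(0,1)$.

Take a real field $H\in C_c^\infty(\{y>0\})$ with nonzero integral. For small $r$, the field $H_r(z)=r^{-1}H(z/r)$ is supported in $N'$. Let $u_r=u^{H_r}$, and let $w_r$ be the associated function in the definition of $\mathcal B$. Extend both by zero.

As $r\to0$, the coefficients $\gamma_0(rz)$ and $\gamma(rz)$ converge locally in measure to coefficients that equal $c_+$ in $\{y>0\}$ and equal $c_-$ and $c_-+j$, respectively, in $\{y<0\}$. The rescaled domains exhaust the plane, and gradients of test functions are dense among gradients in $L^2(\R^2)$. The energy estimate and dominated convergence therefore show that the gradients of $u_r(rz)$ and $(u_r+w_r)(rz)$ converge strongly in $L^2(\R^2)$. The limits are the gradients of the finite energy solutions of the two limiting equations with right side $\nabla\cdot H$.

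Let $h$ be the finite energy solution of $\Delta h=\nabla\cdot H$. It is real, and it is not constant in $\{y<0\}$ because $\int H\ne0$. By the method of images, up to constants the two limiting solutions in $\{y<0\}$ are $2h/(c_++c_-)$ and $2h/(c_++c_-+j)$. Hence
\[
\lim_{r\to0}\mathcal B(u_r)=\frac{4j}{(c_++c_-)(c_++c_-+j)}\int_{\{y<0\}}|\nabla h|^2\ne0.
\]
On the other hand, $\Omega\setminus N$ has positive distance from $p$, so the strong convergence implies $\int_{\Omega\setminus N}|\nabla u_r|^2\to0$. This contradicts \eqref{test} and proves the equivalence.

Finally, suppose that $\Omega\setminus\overline D$ is connected. Each of its points can be joined to $\Gamma$ by an arc that avoids $\overline D$ and meets $\partial\Omega$ only at its endpoint. A thin neighbourhood of this arc is a probe disjoint from $D$. Conversely, an open set disjoint from $D$ is disjoint from $\overline D$. The formula for $\overline D$ follows. \qed

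\end{document}
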